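\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Sidon bases consisting of perfect powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of positive integers is a $B_h$ set if no integer is a sum of $h$ of its elements in two essentially different ways. The $B_2$ sets are the Sidon sets. We show that Waring's problem can be solved within such a set: there is a $B_h$ set of $k$th powers which is an asymptotic basis of order $s$ whenever $s\ge 2h$ and $s\ge (2+o(1))k\log k$. The least order of a Sidon basis of positive squares is $5$. Moreover, a Sidon set of squares suffices in Lagrange's theorem for all large $n$ not divisible by $4$, and a $B_2[2]$ set of squares suffices in the three squares theorem for all large $n\not\equiv 0,4,7 \pmod 8$. The proofs are probabilistic.
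\end{abstract}
\textit{2020 Mathematics Subject Classification}: primary 11B13, secondary 11P05, 11B75.

\section{Introduction}
For a set $\cA$ of nonnegative integers, write $\cA(x)$ for the number of its elements not exceeding $x$, and $r_s(\cA,n)$ for the number of ordered solutions of
\begin{equation}\label{rep}
a_1+a_2+\dots+a_s=n,\qquad a_1,\dots,a_s\in\cA .
\end{equation}
If $r_s(\cA,n)>0$ for all large $n$, then $\cA$ is an asymptotic basis of order $s$. If, for $s=h$ and every $n$, equation (\ref{rep}) has at most $g$ solutions with $a_1\le\dots\le a_h$, then $\cA$ is a $B_h[g]$ set. We write $B_h$ for $B_h[1]$, and a $B_2$ set is called a Sidon set. An estimate containing $\eps$ is asserted for every $\eps>0$. Implied constants may depend on $\eps$ and on all fixed parameters.

Erd\H os, S\'ark\"ozy and S\'os \cite{ESS} raised the problem of finding a Sidon set which is an asymptotic basis of order $3$. Order $7$ was reached by Deshouillers and Plagne \cite{DP}, order $5$ by Kiss \cite{K}, and order $4$ by Kiss, Rozgonyi and S\'andor \cite{KRS} and by Cilleruelo \cite{C}, who also found a $B_2[2]$ basis of order $3$. Pilatte \cite{P} solved the problem. Kiss and S\'andor \cite{KS1} constructed $B_h$ bases of order $2h$.

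In all these constructions any integer may be used. Much work has also been done on sparse bases inside the perfect powers. Following Choi, Erd\H os and Nathanson \cite{CEN}, Wirsing \cite{Wi} showed that a set of squares with counting function $O((x\log x)^{1/4})$ suffices in Lagrange's theorem for the integers not divisible by $4$. Vu \cite{Vu} found asymptotic bases of $k$th powers with $r_s(\cA,n)\asymp\log n$, and Wooley \cite{W1} did this with $s\le(1+o(1))k\log k$. Sidon and $B_h[g]$ sets of powers, with no basis property, were studied in \cite{AE}, \cite{LT} and \cite{KS2}.

It is natural to ask whether the two requirements can be met at once: can a Sidon set, or a $B_h$ set, of $k$th powers be an asymptotic basis, and of what order? We have not found this question treated in the literature. We answer its first part for all $h$ and $k$. When $h$ is large in terms of $k$ we get the order $2h$ of \cite{KS1}, in spite of the restriction to powers.

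\begin{theorem}\label{waring}
Let $h,k\ge2$ and put $t(k)=\min\{2^k,\,k(k+1)\}$.
\begin{enumerate}
\item[(i)] For every $s\ge\max\{2h,\,t(k)+1\}$ there is a $B_h$ set $\cA$ of positive $k$th powers which is an asymptotic basis of order $s$ and satisfies $\cA(x)\ll(x\log x)^{1/s}$.
\item[(ii)] There is a number $s_0(k)\le(2+o(1))k\log k$ such that the same holds for every $s\ge\max\{2h,\,s_0(k)\}$, with the weaker bound $\cA(x)\ll x^{1/s+\eps}$.
\end{enumerate}
\end{theorem}

The powers enter the proof only through a mean value estimate and a lower bound for the number of representations. For even $t$, let $E_t(\cB,x)$ count the solutions of $b_1+\dots+b_{t/2}=b_{t/2+1}+\dots+b_t$ with $b_i\in\cB$ and $b_i\le x$.

\begin{theorem}\label{general}
Let $\cB$ be an infinite set of nonnegative integers, let $0<\beta\le1$, and suppose that
\begin{equation}\label{energy}
E_t(\cB,x)\ll x^{t\beta-1+\eps}
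\end{equation}
for some even $t\ge2$. Let $h\ge2$ and $s\ge\max\{2h,t+1\}$. Let $\cN$ be a set of positive integers such that $r_s(\cB,n)\ge cn^{s\beta-1}$ for all $n\in\cN$, where $c>0$. Then there is a $B_h$ set $\cA\subset\cB\setminus\{0\}$ with $\cA(x)\ll x^{1/s+\eps}$ such that every large $n\in\cN$ is a sum of $s$ distinct elements of $\cA$. If $\cB(x)\ll x^\beta$, then we can have $\cA(x)\ll(x\log x)^{1/s}$.
\end{theorem}

\begin{corollary}
An asymptotic basis $\cB$ of order $u$ with $r_u(\cB,n)\ll n^\eps$ contains, for every $h\ge2$ and $s\ge\max\{2h,2u+1\}$, a $B_h$ set $\cA$ of positive integers which is an asymptotic basis of order $s$ and satisfies $\cA(x)\ll x^{1/s+\eps}$.
\end{corollary}

Taking for $\cB$ the set of all positive integers in Theorem \ref{general}, with $\beta=1$ and $t=2$, we recover the theorems of \cite{KRS} and \cite{KS1}.

By Theorem \ref{waring}(i), some Sidon set of positive squares is an asymptotic basis of order $5$. This order is the least possible, because no number $2\cdot4^j$ is a sum of four positive squares. Once the classical congruence conditions are imposed, fewer summands are enough.

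\begin{theorem}\label{lagrange}
There is a Sidon set $\cA$ of positive squares, with $\cA(x)\ll(x\log x)^{1/4}$, such that every large $n$ not divisible by $4$ is a sum of four elements of $\cA$.
\end{theorem}

\begin{theorem}\label{gauss}
For every $\eta>0$ there is a $B_2[2]$ set $\cA$ of positive squares, with $\cA(x)\ll x^{1/3+\eta}$, such that every large $n\not\equiv0,4,7\pmod 8$ is a sum of three elements of $\cA$.
\end{theorem}

We cannot decide whether $B_2[2]$ may be replaced by $B_2$ in Theorem \ref{gauss}. We do not claim that the orders in Theorem \ref{waring} are best possible, except when $h=k=2$.

We take a random set, remove the largest element of every forbidden configuration, and bound the number of representations that are lost. This scheme is used in \cite{KRS} and \cite{C}. The combination of Janson's inequality with sunflowers comes from Erd\H os and Tetali \cite{ET} and also appears in \cite{C}. The circle method was applied to random sets of powers in \cite{Vu} and \cite{W1}. What we add is that, for $s\ge2h$, every expectation that occurs can be reduced to a weighted count for a single linear equation, which H\"older's inequality controls. We begin with the probabilistic part of the argument.

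\section{Probabilistic tools}
Given numbers $0\le p(b)\le1$, let $\cX$ be the random set which contains each positive integer $b$ independently with probability $p(b)$; see \cite[Chapter III]{HR}. For a finite set $U$ put
\[
p(U)=\prod_{b\in U}p(b)=\mathbb P(U\subset\cX).
\]

\begin{lemma}[Janson]\label{janson}
Let $\cR$ be a finite family of finite sets. Put $\mu=\sum_{R\in\cR}p(R)$ and $\Delta=\sum p(R\cup R')$, where the second sum runs over the ordered pairs of distinct intersecting members of $\cR$. Then the probability that $\cX$ contains no member of $\cR$ is at most $\exp(-\mu+\Delta/2)$.
\end{lemma}
\noindent A proof is given in \cite[Chapter 2]{JLR}.

\begin{lemma}[Erd\H os--Rado]\label{sunflower}
For all $w,\ell\ge 2$ there is an integer $M(w,\ell)$ with the following property. Among any $M(w,\ell)$ distinct sets of size at most $w$ there are $\ell$ whose pairwise intersections all equal the same set $Z$.
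\end{lemma}
\noindent See \cite{ER}.

We shall bound the size of $\cX$ as follows. Let $G(x)=x^a(\log x)^{a'}$ with $a>0$ and $a'\ge0$. Then
\begin{equation}\label{size}
\sum_{b\le x}p(b)\ll G(x)\quad\text{implies}\quad \cX(x)\ll G(x)\ \text{ with probability }1 .
\end{equation}
Indeed, by Chebyshev's inequality, $\cX(2^j)$ exceeds its mean by more than $G(2^j)$ with probability $O(1/G(2^j))$, and the Borel--Cantelli lemma applies.

All four theorems rest on the next lemma. In it, $\cF$ is the family of forbidden configurations and $\cR_n$ is a family of representations of $n$.

\begin{lemma}\label{deletion}
For all $s,m\ge2$ and $0<\gamma<1$ there is a constant $K=K(s,m,\gamma)$ with the following property. Let $\cF$ be a family of nonempty sets of positive integers, each of size at most $m$. For each $n$ in a set $\cN$, let $\cR_n$ be a family of $s$-element subsets of $[1,n]$. Suppose that for all large $n\in\cN$:
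\begin{enumerate}
\item[(a)] $\sum_{R\in\cR_n}p(R)\ge K\log n$;
\item[(b)] $\sum_{R\in\cR_n,\ R\supset I}p(R\setminus I)\le n^{-\gamma}$ for every set $I$ with $1\le|I|\le s-1$;
\item[(c)] for every set $Z$,
\[
D_n(Z):=\sum_{\substack{R\in\cR_n,\ F\in\cF\\ \max F\in R,\ Z\subset F\setminus R}}p\big((R\cup F)\setminus Z\big)\le n^{-\gamma}.
\]
\end{enumerate}
Then, with probability $1$, the set
\[
\cA=\cX\setminus\{\max F:\ F\in\cF,\ F\subset\cX\}
\]
contains no member of $\cF$, and contains a member of $\cR_n$ for every large $n\in\cN$.
\end{lemma}

\noindent\textbf{Proof.} The first assertion is clear. Put
\[
w=s+m,\qquad \ell=\lceil (m+2)/\gamma\rceil,\qquad L=w\,M(w,\ell+w),\qquad K=4L^s .
\]
Call $R\in\cR_n$ \emph{damaged} if $R\subset\cX$ but $R\not\subset\cA$. We show that, for large $n\in\cN$, each of the following events has probability $O(n^{-2})$:
\begin{enumerate}
\item[(1)] $\cX$ does not contain $L$ pairwise disjoint members of $\cR_n$;
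\item[(2)] there are $L$ pairwise disjoint damaged members of $\cR_n$.
\end{enumerate}
If neither event occurs, then some member of $\cR_n$ lies in $\cA$. So the Borel--Cantelli lemma will finish the proof.

(1): Colour the positive integers with $L$ colours, uniformly and independently of each other and of $\cX$. Each colour class of $\cX$ is a random set with probabilities $p(b)/L$. Apply Lemma \ref{janson} to this set and to $\cR_n$. By (a) we have $\mu\ge4\log n$. Sorting the pairs $(R,R')$ by $I=R\cap R'$ and using (b), we get $\Delta\le2^sn^{-\gamma}\mu\le\mu$. Hence a given colour class contains no member of $\cR_n$ with probability at most $e^{-\mu/2}\le n^{-2}$. Members taken from different classes are disjoint, so (1) has probability at most $Ln^{-2}$.

(2): Let $R_1,\dots,R_L$ be pairwise disjoint and damaged. Choose $F_i\in\cF$ with $F_i\subset\cX$ and $\max F_i\in R_i$, and put $U_i=R_i\cup F_i\subset[1,n]$. Since $|U_i|\le w$ and the $R_i$ are disjoint, no set occurs more than $w$ times among the $U_i$. By Lemma \ref{sunflower}, some $\ell+w$ of them have all pairwise intersections equal to one set $Z$. At most $|Z|\le w$ of the $R_i$ meet $Z$.

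We are left with $\ell$ indices $i$ for which $Z\subset F_i\setminus R_i$, and for which the sets $U_i\setminus Z$ are pairwise disjoint subsets of $\cX$. In particular $|Z|\le m$. For a fixed $Z$, independence shows that the expected number of such $\ell$-tuples of pairs $(R_i,F_i)$ is at most $D_n(Z)^\ell$. Hence (2) has probability at most $(n+1)^mn^{-\gamma\ell}=O(n^{-2})$. $\blacksquare$

\section{Proofs of Theorems \ref{waring} and \ref{general}}
Fix $h\ge2$ and $s\ge2h$. Let $\cR_n$ be the family of $s$-element sets of integers in $[\sqrt n,n]$ with sum $n$. Let $\cF$ be the family of nonempty sets $F$ of positive integers which admit nonzero integer coefficients $c(b)$, $b\in F$, with
\begin{equation}\label{forbidden}
\sum_{b\in F}c(b)\,b=0,\qquad \sum_{b\in F}c(b)=0,\qquad \sum_{b\in F}|c(b)|\le2h .
\end{equation}
Then $|F|\le2h$ and $|c(b)|\le h$. If two different multisets of size $h$ have the same sum, cancelling their common terms gives a relation (\ref{forbidden}). So a set containing no member of $\cF$ is a $B_h$ set.

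For nonzero integers $c_1,\dots,c_j$ with $|c_i|\le h$, and an integer $v$, put
\[
T_j=\sum_{\substack{b_1,\dots,b_j\in[1,n]\text{ distinct}\\ c_1b_1+\dots+c_jb_j=v}}p(b_1)\cdots p(b_j).
\]
Let $T_j^*$ be the part of this sum in which $b_1\ge\sqrt n$. Conditions (b) and (c) follow from bounds for these sums.

\begin{lemma}\label{reduction}
Let $0<\delta<1$. Suppose that, uniformly in $c_1,\dots,c_j$ and $v$,
\begin{align}
T_j&\ll n^{\eps}&&(1\le j\le s),\label{T1}\\
T_j^*&\ll n^{-\delta+\eps}&&(1\le j\le s-1).\label{T2}
\end{align}
Then conditions (b) and (c) of Lemma \ref{deletion} hold for all large $n$, with $\gamma=\delta/2$.
\end{lemma}

\noindent\textbf{Proof.} In (b), the set $R\setminus I$ has between $1$ and $s-1$ elements. They are all at least $\sqrt n$, and their sum is prescribed. So (\ref{T2}) gives
\begin{equation}\label{codegree}
\sum_{R\in\cR_n,\ R\supset I}p(R\setminus I)\ll n^{-\delta+\eps}.
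\end{equation}
For (c) we divide the pairs $(R,F)$ counted by $D_n(Z)$ into two classes.

\noindent\emph{Case 1: $R\not\subset F$.} The set $I=R\cap F$ has between $1$ and $s-1$ elements, and $(R\cup F)\setminus Z$ is the disjoint union of $R\setminus I$ and $F\setminus Z$. For a fixed $F$ there are at most $2^{2h}$ choices of $I$. By (\ref{codegree}), these pairs therefore contribute
\[
\ll n^{-\delta+\eps}\sum_{F\in\cF,\ Z\subsetneq F\subset[1,n]}p(F\setminus Z).
\]
There are $O(1)$ choices for the size of $F$ and for the coefficients in (\ref{forbidden}). Once these are chosen, the elements of $F\setminus Z$ satisfy one linear equation whose right-hand side is determined by $Z$. There are at most $2h\le s$ such elements, so the last sum is $O(n^\eps)$ by (\ref{T1}).

\noindent\emph{Case 2: $R\subset F$.} Since $|F|\le2h\le s$, we must have $s=2h$, $F=R$ and $Z=\emptyset$, and all the coefficients in (\ref{forbidden}) are $\pm1$. So $R$ is the union of two $h$-element sets, each with sum $n/2$. As $h\le s-1$, two applications of (\ref{T2}) bound the contribution by $O(n^{-2\delta+\eps})$.

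Thus $D_n(Z)\ll n^{-\delta+\eps}$, uniformly in $Z$. $\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{general}.} Since $E_t(\cB,x)\ge1$ for large $x$, (\ref{energy}) forces $t\beta\ge1$. Hence $\beta>1/s$. The Cauchy--Schwarz inequality gives $\cB(x)^t\le(tx/2+1)E_t(\cB,x)$, so
\begin{equation}\label{count}
\cB(x)\ll x^{\beta+\eps}.
\end{equation}
With a constant $C$ to be chosen later, define
\begin{equation}\label{prob}
p(b)=\min\big\{1,\ C\,b^{1/s-\beta}(\log 2b)^{1/s}\big\}\quad\text{for }b\in\cB,\ b\ge1,
\end{equation}
and $p(b)=0$ for $b\notin\cB$. Write $e(\alpha)=e^{2\pi i\alpha}$ and
\[
f_P(\alpha)=\sum_{P\le b<2P}p(b)e(\alpha b),\qquad g_P(\alpha)=\sum_{b\in\cB,\ b\le P}e(\alpha b).
\]
Let $\|\cdot\|_q$ be the norm of $L^q[0,1]$. Since $t$ is even and the weights are nonnegative, orthogonality gives
\[
\|g_P\|_t^t=E_t(\cB,P),\qquad \|f_P\|_t^t\ll P^{t/s-t\beta+\eps}E_t(\cB,2P).
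\]
By (\ref{count}) we also have $\|g_P\|_\infty\ll P^{\beta+\eps}$ and $\|f_P\|_\infty\ll P^{1/s+\eps}$. Together with (\ref{energy}), this yields
\begin{equation}\label{norms}
\|f_P\|_q\ll P^{1/s-1/q+\eps},\qquad \|g_P\|_q\ll P^{\beta-1/q+\eps}\qquad(q\ge t).
\end{equation}

We first verify (\ref{T1}) and (\ref{T2}). Let $P_1,\dots,P_j$ run over the powers of $2$ in $[1,n]$, so that there are $O((\log n)^j)$ choices. For any $q\ge j$, H\"older's inequality bounds the part of $T_j$ with $P_i\le b_i<2P_i$ for all $i$ by
\begin{equation}\label{holder}
\int_0^1\prod_{i=1}^j|f_{P_i}(c_i\alpha)|\,d\alpha\le\prod_{i=1}^j\|f_{P_i}\|_q .
\end{equation}
Taking $q=s$, we get (\ref{T1}). If $j\le s-1$, we may take $q=s-1\ge t$, and then the $i$th factor is $O(P_i^{-1/(s(s-1))+\eps})$. In $T_j^*$ we have $P_1>\sqrt n/2$. So (\ref{T2}) holds with
\[
\delta=\frac1{2s(s-1)} .
\]
By Lemma \ref{reduction}, conditions (b) and (c) hold for large $n$ with $\gamma=\delta/2$. Note that $\gamma$, and hence $K=K(s,2h,\gamma)$, does not depend on $C$.

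Next we verify (a). By H\"older's inequality and (\ref{norms}), the number of representations counted by $r_s(\cB,n)$ that have a summand below $\sqrt n$ is at most
\[
s\,\|g_{\sqrt n}\|_s\,\|g_n\|_s^{s-1}\ll n^{s\beta-1-(\beta-1/s)/2+\eps}.
\]
The number of those with two equal summands is at most
\[
s^2\int_0^1|g_n(2\alpha)|\,|g_n(\alpha)|^{s-2}\,d\alpha\le s^2\|g_n\|_{s-1}^{s-1}\ll n^{s\beta-1-\beta+\eps}.
\]
Both numbers are $o(n^{s\beta-1})$. So, for large $n\in\cN$, at least $cn^{s\beta-1}/(2\,s!)$ members of $\cR_n$ lie in $\cB$. For large $n$ each of them has $p(R)\ge\frac12C^sn^{1-s\beta}\log n$. Therefore
\[
\sum_{R\in\cR_n}p(R)\ge\frac{c\,C^s}{4\,s!}\log n,
\]
and (a) holds if $C$ is large enough.

Lemma \ref{deletion} now gives, with probability $1$, a $B_h$ set $\cA\subset\cX\subset\cB$ which contains a member of $\cR_n$ for every large $n\in\cN$. By (\ref{count}) and dyadic summation, $\sum_{b\le x}p(b)\ll x^{1/s+\eps}$. If $\cB(x)\ll x^\beta$, this sum is $O((x\log x)^{1/s})$. The bounds for $\cA(x)$ follow from (\ref{size}). $\blacksquare$

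\medskip
\noindent\textbf{Proof of the Corollary.} Take $\beta=1/u$ and $t=2u$. We have
\[
E_{2u}(\cB,x)\le\sum_{n\le ux}r_u(\cB,n)^2\ll x^{1+\eps},
\]
which is (\ref{energy}). Since $\cB$ is an asymptotic basis of order $u$, we have $\cB(x)\gg x^{1/u}$. If $n$ is large, any $s-u$ elements of $\cB$ not exceeding $n/(2s)$ can be completed to a representation of $n$ by $u$ further elements. Hence $r_s(\cB,n)\gg n^{s/u-1}$, and Theorem \ref{general} applies. $\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{waring}.} (i): Let $\cB$ be the set of positive $k$th powers, and put $\beta=1/k$ and $t=t(k)$. To apply Theorem \ref{general} we need
\begin{equation}\label{classical}
E_t(\cB,P^k)\ll P^{t-k+\eps}\qquad\text{and}\qquad r_s(\cB,n)\gg n^{s/k-1}\quad(s>t,\ n\text{ large}).
\end{equation}
For $k\le4$ we have $t=2^k$. Then (\ref{classical}) consists of Hua's lemma and Hua's asymptotic formula, whose singular series is bounded below \cite[Chapter 2]{V}.

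For $k\ge5$ we have $t=k(k+1)$. By Vinogradov's mean value theorem \cite{BDG}, the system
\[
\sum_{i=1}^{t/2}(x_i^j-y_i^j)=v_j\qquad(1\le j\le k)
\]
has $O(P^{t/2+\eps})$ solutions in $[1,P]$ when all the $v_j$ vanish. By orthogonality the same bound holds for any $v_j$. Summing over the $O(P^{k(k-1)/2})$ possible values of $(v_1,\dots,v_{k-1})$, with $v_k=0$, gives the first estimate in (\ref{classical}). The asymptotic formula in Waring's problem holds for $s>k(k+1)$ \cite[Section 14]{W2}, and its singular series is bounded below for $s\ge4k$ \cite[Chapter 4]{V}. This gives the second estimate.

(ii): By Wooley's theorem \cite{W1}, for large $k$ there are an integer $u\le(1+o(1))k\log k$ and a set $\cB$ of $k$th powers with $r_u(\cB,n)\asymp\log n$ for all large $n$. Apply the Corollary and put $s_0(k)=2u+1$. For the remaining $k$ take $s_0(k)=t(k)+1$. $\blacksquare$

\section{Proof of Theorem \ref{lagrange}}
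Here $s=t=4$, so we cannot take $q=s-1$ in (\ref{holder}). We use the following standard consequence of the divisor bound instead.

\begin{lemma}\label{binary}
Let $c_1,c_2\in\{\pm1,\pm2\}$. Uniformly in $v$, the equation $c_1x^2+c_2y^2=v$ has $O(N^\eps)$ solutions in distinct positive integers $x,y\le N$.
\end{lemma}

\noindent\textbf{Proof.} If $v=0$, then $(x/y)^2\in\{1,2,1/2\}$, which is impossible. Otherwise the equation reduces, possibly after exchanging $x$ and $y$, to $x^2\pm y^2=v'$ or $x^2\pm2y^2=v'$, where $0<|v'|\le4N^2$. Each solution gives a divisor of $v'$ in one of the rings $\mathbb Z$, $\mathbb Z[i]$, $\mathbb Z[\sqrt{-2}]$ and $\mathbb Z[\sqrt2]$. Up to units there are $O(N^\eps)$ such divisors. Each has $O(\log 2N)$ associates with coordinates of size $O(N)$. $\blacksquare$

\medskip
Let $\cB$ be the set of positive squares, and take $\beta=1/2$, $h=2$ and $s=t=4$. Define $\cR_n$ and $\cF$ as in Section 3, and $p$ by (\ref{prob}). Thus $p(x^2)\ll n^\eps x^{-1/2}$ for $x\le\sqrt n$. Hua's lemma gives (\ref{energy}), and hence (\ref{norms}). So (\ref{T1}) follows from (\ref{holder}) with $q=4$, as before.

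We claim that (\ref{T2}) holds with $\delta=1/8$. Write $b_i=x_i^2$. In $T_j^*$ the largest $x_i$ is at least $n^{1/4}$, so its weight is $O(n^{-1/8+\eps})$. For $j=1$ there is at most one solution, and for $j=2$ there are $O(n^\eps)$ by Lemma \ref{binary}. This proves the claim in these cases. For $j=3$, fix the position and the value $z$ of the smallest $x_i$. By Lemma \ref{binary} the other two variables can be chosen in $O(n^\eps)$ ways, and the middle one is at least $z$. Hence
\[
T_3^*\ll n^{-1/8+\eps}\sum_{z\le\sqrt n}\frac1z\ll n^{-1/8+2\eps}.
\]
By Lemma \ref{reduction}, conditions (b) and (c) hold for large $n$ with $\gamma=1/16$.

It remains to check (a). If $4\nmid n$, Jacobi's formula shows that $x_1^2+\dots+x_4^2=n$ has $8\sum_{d\mid n}d\ge8n$ integer solutions. Every integer up to $n$ has $O(n^\eps)$ representations as a sum of two squares. So $O(n^{3/4+\eps})$ of the solutions have some $|x_i|<n^{1/4}$, and $O(n^{1/2+\eps})$ have $|x_i|=|x_j|$ for some $i\ne j$. Dividing by $2^4\cdot4!$, we see that for large $n$ at least $n/50$ members of $\cR_n$ consist of squares. Each of them has $p(R)\ge C^4(\log n)/(2n)$. Thus (a) holds once $C^4\ge100K$.

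The theorem now follows from Lemma \ref{deletion} and (\ref{size}). $\blacksquare$

\section{Proof of Theorem \ref{gauss}}
We may assume that $\eta\le1/200$. In this section we work with the square roots, so the required set will consist of the squares of the elements of the set given by Lemma \ref{deletion}. Put
\[
\theta=\frac13-\eta,\qquad p(x)=x^{-\theta},\qquad N=\sqrt n .
\]
Let $\cR_n$ be the family of three-element sets of integers in $[N^{1/2},N]$ whose squares have sum $n$. Let $\cF$ be the family of sets $F=\{u_1,v_1,u_2,v_2,u_3,v_3\}$ with
\[
u_1^2+v_1^2=u_2^2+v_2^2=u_3^2+v_3^2,\qquad u_1>u_2>u_3\ge v_3>v_2>v_1\ge1 .
\]
Such a set has five or six elements. If a set contains no member of $\cF$, then its squares form a $B_2[2]$ set.

\begin{lemma}\label{facts}
The following statements hold.
\begin{enumerate}
\item[(1)] Any given integer lies in $O(N^\eps)$ members of $\cR_n$.
\item[(2)] Any two given distinct integers lie together in $O(N^\eps)$ sets $F\in\cF$ with $F\subset[1,N]$.
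\item[(3)] We have $p(R)\ll N^{-2\theta}$ for every $R\in\cR_n$, and $\sum_{R\in\cR_n}p(R)\ll N^{3\eta+\eps}$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} (1): This is immediate from Lemma \ref{binary}.

(2): Call the integers $a$ and $b$. If they form one of the pairs $\{u_i,v_i\}$, they determine the common sum $u_i^2+v_i^2$. Otherwise their partners $a'$ and $b'$ satisfy $b'^2-a'^2=a^2-b^2\ne0$. By Lemma \ref{binary}, this leaves $O(N^\eps)$ possibilities for the common sum. Each value of that sum gives $O(N^\eps)$ sets $F$.

(3): The largest element of $R$ is at least $N/\sqrt3$, and the other two are at least $N^{1/2}$. This gives the first bound. For the second, sort the sets by their least element $z$ and use (1). The sum is
\[
\ll N^{-\theta+\eps}\sum_{z\le N}z^{-2\theta}\ll N^{1-3\theta+\eps}=N^{3\eta+\eps}.\quad\blacksquare
\]

We now check the conditions of Lemma \ref{deletion}. If $n\not\equiv0,4,7\pmod8$, then Gauss's class number formula for sums of three squares \cite{G} and Siegel's theorem \cite{S} show that $x^2+y^2+z^2=n$ has $\gg N^{1-\eps}$ integer solutions. Only $O(N^{1/2+\eps})$ of them have a coordinate of absolute value below $N^{1/2}$, or two coordinates of equal absolute value. Hence
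\[
\sum_{R\in\cR_n}p(R)\gg N^{1-\eps-3\theta}=N^{3\eta-\eps},
\]
and (a) holds for large $n$. By Lemma \ref{facts}(1), the sum in (b) is $O(N^{-\theta/2+\eps})$.

For (c), fix $Z$, which we may suppose has at most six elements. For a pair $(R,F)$ counted by $D_n(Z)$ we have $u_1\in R$ and $F\subset[1,N]$. Put $Y=F\setminus(R\cup Z)$, so that the weight of the pair is $p(R)p(Y)$. Every pair falls under at least one of three cases.

\noindent\emph{Case 1: every element of $Y$ is less than $N^{1/10}$.} The set $F\setminus R$ has at least two elements, and they lie in $Z\cup[1,N^{1/10}]$. By Lemma \ref{facts}(2) there are $O(N^{1/5+\eps})$ choices for $F$. By Lemma \ref{facts}(1) there are then $O(N^\eps)$ choices for $R$. The contribution is $O(N^{1/5-2\theta+\eps})$.

\noindent\emph{Case 2: some element of $Y$ is at least $N^{1/10}$, and $|F\cap(R\cup Z)|\ge2$.} Given $R$, Lemma \ref{facts}(2) leaves $O(N^\eps)$ choices for $F$. Also $p(Y)\le N^{-\theta/10}$. By Lemma \ref{facts}(3), the contribution is $O(N^{3\eta-\theta/10+\eps})$.

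\noindent\emph{Case 3: $F\cap(R\cup Z)=\{u_1\}$.} Now $Y$ contains the four distinct elements $v_1,v_2,u_2,u_3$. Since $v_2>v_1$ and $u_2>u_3\ge u_1/\sqrt2$, we have $p(Y)\ll(u_1v_1)^{-2\theta}$. Given $u_1$ and $v_1$, there are $O(N^\eps)$ choices for $F$. So, for fixed $R$ and $u_1\in R$, the sum of $p(Y)$ over $F$ is
\[
\ll N^\eps u_1^{-2\theta}\sum_{v_1<u_1}v_1^{-2\theta}\ll N^\eps u_1^{1-4\theta}\ll N^{-1/6+2\eta+\eps},
\]
because $u_1\ge N^{1/2}$. By Lemma \ref{facts}(3), the contribution is $O(N^{5\eta-1/6+\eps})$.

As $\eta\le1/200$, all three contributions are $O(N^{-1/60})$. Thus (b) and (c) hold for large $n$ with $\gamma=1/200$. Lemma \ref{deletion} gives a set whose squares form a $B_2[2]$ set and represent every large $n\not\equiv0,4,7\pmod 8$. By (\ref{size}), the number of these squares up to $x$ is $O(x^{(1-\theta)/2})=O(x^{1/3+\eta/2})$. $\blacksquare$

\end{document}
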